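\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Mat{\operatorname{M}}
\newcommand\ed{\operatorname{ed}}
\newcommand\pw{\operatorname{w}}
\newcommand\Code{\operatorname{Code}}
\newcommand\Br{\operatorname{Br}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\trdeg{\operatorname{trdeg}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbG{\mathbb{G}}
\newcommand\bbP{\mathbb{P}}
\newcommand\bG{\overline{G}}

\begin{document}

\title{Essential dimension, codes and Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quotient of $\GL_{p^{a_1}} \times \dots \times \GL_{p^{a_r}}$
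by a finite central $p$-subgroup. Cernele and Reichstein bounded the
essential dimension of $G$ in terms of an associated code, and found its
exact value for a large class of codes. Their arguments rest on the
Karpenko--Merkurjev incompressibility theorem and on A.~M.~Popov's
classification of generic stabilizers. We give short proofs of both of their
results that use neither. The lower bound comes from a congruence for the
finite differences of a Hilbert polynomial, and the required generic freeness
comes from the Cauchy--Schwarz inequality.
\end{abstract}

\subjclass[2020]{Primary 20G15, 16K20, 16K50. Secondary 14C17, 94B05}

\maketitle

\section{Introduction}

Fix a field $k$ and a prime $p$. All fields below are extensions of $k$.
For a linear algebraic group $G$ over $k$, let $H^1(K, G)$ be the set of
isomorphism classes of $G$-torsors over $K$. The \emph{essential dimension}
$\ed(G)$ is the least integer $d$ such that every $G$-torsor over every
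field $K$ is defined over a subfield of transcendence degree at most $d$
over $k$. If $K$ may first be replaced by a finite extension of degree prime
to $p$, the resulting number is written $\ed_p(G)$. Thus
$\ed_p(G) \leqslant \ed(G)$. See \cite{BF03, Mer13} for background.

We will be concerned with the following groups. Let $n_j = p^{a_j}$, where
$a_1, \dots, a_r \geqslant 1$, and put
\[ \Gamma := \GL_{n_1} \times \dots \times \GL_{n_r}, \qquad
G := \Gamma/C, \qquad
\bG := \PGL_{n_1} \times \dots \times \PGL_{n_r}, \]
where $C$ is a subgroup scheme of
$\mu := \mu_{n_1} \times \dots \times \mu_{n_r}$. A $\bG$-torsor amounts to
a tuple $(A_1, \dots, A_r)$ of central simple algebras of degrees
$n_1, \dots, n_r$. A $G$-torsor amounts to such a tuple whose Brauer classes
obey certain linear relations. These relations form the group
\[ \Code(C) \subset (\bbZ/n_1\bbZ) \times \dots \times (\bbZ/n_r\bbZ) \]
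of characters of $\mu$ that are trivial on $C$.

The \emph{weight} $\pw(y)$ of $y \in \prod_j \bbZ/n_j\bbZ$ is defined by
requiring $p^{\pw(y)}$ to be the product of the additive orders of the
coordinates of $y$. Among the generating sets of $\Code(C)$ with the fewest
elements, those of least total weight will be called \emph{minimal bases}.
(The minimal bases of \cite{CR15} are the irredundant generating sets whose
ordered list of weights is termwise smallest. They are minimal in our sense,
because all irredundant generating sets of a finite abelian $p$-group have
the same size.) Our purpose is to give simple proofs of the two theorems
below, which are due to Cernele and Reichstein
\cite[Theorems 1.1 and 1.2]{CR15}.

\begin{thm} \label{thm.main1}
For every minimal basis $y_1, \dots, y_t$ of $\Code(C)$,

\smallskip
(a) $\ed_p(G) \geqslant \sum_{i=1}^t (p^{\pw(y_i)} - 1) - \dim(\bG)$,

\smallskip
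(b) $\ed(G) \leqslant \sum_{i=1}^t (p^{\pw(y_i)} - 1) + \ed(\bG)$ and
$\ed_p(G) \leqslant \sum_{i=1}^t (p^{\pw(y_i)} - 1) + \ed_p(\bG)$.

\smallskip
\noindent
Here $\dim(\bG) = p^{2a_1} + \dots + p^{2a_r} - r$.
\end{thm}

It is assumed in \cite{CR15} that $\operatorname{char}(k) \neq p$. Our proof
works over any field.

Call a list of integers $2 \leqslant \nu_1 \leqslant \dots \leqslant \nu_s$
\emph{balanced} if

\smallskip
(i) $2\nu_s \leqslant \nu_1 \cdots \nu_{s-1}$, and

(ii) the list is not $(2,2,2,2)$, $(3,3,3)$ or of the form $(2, n, n)$.

\smallskip
\noindent
A non-zero element of $\Code(C)$ is called balanced if the numbers $n_j$,
taken over the positions $j$ where it is non-zero, form a balanced list.

\begin{thm} \label{thm.main2}
Let $\operatorname{char}(k) = 0$, and let $y_1, \dots, y_t$ be a minimal
basis of $\Code(C)$, with $y_i = (y_{i1}, \dots, y_{ir})$. Suppose that

\smallskip
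(a) every $y_{ij}$ is $0$ or $\pm 1$, and

(b) for each $j$, some balanced $y_i$ has $y_{ij} \neq 0$.

\smallskip
\noindent
Then $\ed(G) = \ed_p(G) = \sum_{i=1}^t (p^{\pw(y_i)} - 1) - \dim(\bG)$.
\end{thm}

When the code is generated by $(1, \dots, 1)$, this is
\cite[Theorem 1.3(b)]{CR15}. Parts (a) and (c) of that theorem do not depend
on the results above, and we do not revisit them.

The proof of Theorem~\ref{thm.main1} in \cite{CR15} first passes to gerbes,
using the fiber dimension theorems of \cite{BRV11, Lot13}. It then invokes
the theorem of Karpenko and Merkurjev \cite[Theorem 2.1]{KM08} on the
canonical dimension of a product of Severi--Brauer varieties, which is proved
by means of Quillen's computation of their $K$-theory. Making the answer
explicit takes a theorem on the index of a versal torsor, a computation with
symbol algebras, and the surjectivity of
$\SL_n(\bbZ) \to \SL_n(\bbZ/p^d\bbZ)$. Karpenko's later work
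\cite{Kar13, Kar15} gives another route to the incompressibility of such
products, through Chow motives and a criterion in terms of the factors.
Recent applications such as \cite{GOY26, Hau26} take the results of
\cite{KM08} as input. For Theorem~\ref{thm.main2}, the proof in \cite{CR15}
also needs Popov's classification \cite[Theorem 2]{Pop87}.

None of these results is used here. Apart from basic facts about torsors and
Severi--Brauer varieties, we need only that intersection numbers are the top
finite differences of the Euler characteristic. For equivariant line bundles
the Euler characteristic is divisible by large powers of $p$, because the
cohomology groups are representations of $\Gamma$. An elementary lemma on
functions $\bbZ \to \bbZ$ (Lemma~\ref{lem.differences}) turns this
divisibility into a lower bound on dimension. We are not aware of an earlier
use of that lemma, or of the proof of Popov's result given in
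Lemma~\ref{lem.tensor}.

Several of the surrounding ideas are borrowed. The plan of using minimal
bases and divisibility of Euler characteristics to rule out cycles of degree
prime to $p$ comes from \cite{KM08}, and Proposition~\ref{prop.image} is an
equivariant form of the incompressibility theorem proved there. Equivariant
cycles of degree prime to $p$ are also linked to $\ed_p$ in \cite{Hau26}.
Our deductions of the bounds on $\ed(G)$ are the arguments behind
\cite{BRV11, Lot13}, written without stacks.

Section~\ref{sect.torsors} describes $G$-torsors by means of a product $P$ of
projective spaces and proves Theorem~\ref{thm.main1}(b).
Section~\ref{sect.hilbert} contains the main step, and
Theorem~\ref{thm.main1}(a) follows in Section~\ref{sect.main1}.
Theorem~\ref{thm.main2} is proved in Section~\ref{sect.main2}.

\section{Torsors and products of projective spaces}
\label{sect.torsors}

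Fix a minimal basis $y_1, \dots, y_t$ and put $d_i := p^{\pw(y_i)}$. Lift
$y_i$ to $x_i = (x_{i1}, \dots, x_{ir}) \in \bbZ^r$ with
$0 \leqslant x_{ij} < n_j$, and set
\[ V_i := \Lambda^{x_{i1}}(k^{n_1}) \otimes \dots \otimes
\Lambda^{x_{ir}}(k^{n_r}), \qquad
P := \bbP(V_1) \times \dots \times \bbP(V_t). \]
The center $\bbG_m^r$ of $\Gamma$ acts on $V_i$ through the character $x_i$,
so $\bG$ acts on $P$. For $E = (A_1, \dots, A_r) \in H^1(K, \bG)$, put
$\beta_i(E) := \sum_j x_{ij} [A_j] \in \Br(K)$. We write ${}^E Y$ for the
twist of a quasi-projective $\bG$-variety $Y$ by $E$. Its $K$-points are the
equivariant morphisms $E \to Y$.

The following lemma is standard. Its first part is in Nguyen's appendix
to \cite{CR15}.

\begin{lem} \label{lem.torsors}
(a) The map $H^1(K, G) \to H^1(K, \bG)$ is injective. Its image consists of
those $E$ for which $\beta_1(E) = \dots = \beta_t(E) = 0$.

(b) $E$ lies in this image if and only if there is an equivariant morphism
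$E \to P$. In that case ${}^E P$ is a product of projective spaces over $K$.

(c) For every $E \in H^1(K, \bG)$, the index of $\beta_i(E)$ divides $d_i$.
\end{lem}

\begin{proof}
(a) The kernel of $G \to \bG$ is the central split torus $T := \bbG_m^r/C$.
By \cite[I.5, Propositions 42 and 43]{Ser97}, the fibers of our map are
orbits of $H^1(K, T) = 0$, and its image is the kernel of the connecting map
to $H^2(K, T)$. The connecting map sends $E$ to the image of
$([A_1], \dots, [A_r]) \in H^2(K, \bbG_m^r)$. Since $T$ is split, this image
is zero exactly when $\sum_j m_j [A_j] = 0$ for all characters
$(m_1, \dots, m_r)$ of $T$. These characters form the preimage of $\Code(C)$
in $\bbZ^r$. As $n_j [A_j] = 0$, it is enough to test $x_1, \dots, x_t$.

(b) Apply functoriality of the connecting map to $\Gamma \to \GL(V_i)$. It
shows that ${}^E \bbP(V_i)$ is the Severi--Brauer variety of an algebra of
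degree $\dim(V_i)$ and class $\beta_i(E)$. Such a variety has a $K$-point if
and only if its class is zero, and it is then a projective space
\cite[Chapter 5]{GS06}.

(c) The index is a power of $p$, and we have just seen that it divides
$\dim(V_i) = \prod_j \binom{n_j}{x_{ij}}$. For $0 \leqslant m < p^a$, the
$p$-part of $\binom{p^a}{m}$ is $p^a/\gcd(p^a, m)$, which is the order of $m$
in $\bbZ/p^a\bbZ$. So the $p$-part of $\dim(V_i)$ is $d_i$.
\end{proof}

From now on we regard $H^1(K, G)$ as a subset of $H^1(K, \bG)$.

\begin{proof}[Proof of Theorem~\ref{thm.main1}(b)]
Let $E \in H^1(K, G)$. As a $\bG$-torsor, $E$ comes from a torsor $E_0$ over
a subfield $K_0$ with $\trdeg_k(K_0) \leqslant \ed(\bG)$. Take the division
algebras in the classes $\beta_1(E_0), \dots, \beta_t(E_0)$, and let $Y$ be
the product of their Severi--Brauer varieties. By Lemma~\ref{lem.torsors}(c),
$\dim(Y) \leqslant \sum_i (d_i - 1)$.

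Since $K$ splits these classes, there is a $K_0$-morphism $\Spec(K) \to Y$.
The residue field $K_1 \subset K$ of its image also splits them. Hence
$(E_0)_{K_1} \in H^1(K_1, G)$. So the $G$-torsor $E$ is defined over $K_1$,
and $\trdeg_k(K_1) \leqslant \ed(\bG) + \sum_i (d_i - 1)$. For $\ed_p$, argue
in the same way after replacing $K$ by a suitable extension of degree prime
to $p$.
\end{proof}

\section{Divisibility of Hilbert polynomials}
\label{sect.hilbert}

We will use minimality of the basis only through the following property:
\begin{equation} \label{e.exchange}
\text{if $p \nmid m_i$, then $d_i$ divides
$p^{\pw(m_1 y_1 + \dots + m_t y_t)}$.}
\end{equation}
Indeed, replacing $y_i$ by $m_1 y_1 + \dots + m_t y_t$ gives another
generating set, so the weight cannot drop.

Say that a representation of $\Gamma$ has \emph{type}
$y \in \prod_j \bbZ/n_j\bbZ$ if the center acts on it through a character
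$x \in \bbZ^r$ that reduces to $y$. The next lemma is a familiar count of
Weyl group orbits; compare \cite[Proposition 4.4]{GOY26}.

\begin{lem} \label{lem.weights}
The dimension of a finite-dimensional representation of type $y$ is divisible
by $p^{\pw(y)}$.
\end{lem}

\begin{proof}
Decompose the representation under the diagonal torus. Each character that
occurs has the form $\lambda = (\lambda_1, \dots, \lambda_r)$, where
$\lambda_j \in \bbZ^{n_j}$ has coordinate sum $x_j$. Cyclic permutation
matrices shift each $\lambda_j$ independently and preserve multiplicities.
If $\lambda_j$ has $\ell_j$ distinct cyclic shifts, then it consists of one
block repeated $n_j/\ell_j$ times. Hence $n_j/\ell_j$ divides $x_j$. In other
words, the order of $x_j$ in $\bbZ/n_j\bbZ$ divides $\ell_j$. So every orbit
has size $\ell_1 \cdots \ell_r$ divisible by $p^{\pw(y)}$.
\end{proof}

For $f \colon \bbZ \to \bbZ$, put $(\sigma f)(m) := f(m+1)$ and
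$\Delta := \sigma - 1$.

\begin{lem} \label{lem.differences}
Let $q$ be a power of $p$ and let $b \geqslant 0$. Suppose that
$f \colon \bbZ \to \bbZ$ satisfies $q \mid f(m)$ for all $m$ prime to $p$,
and that $\Delta^b f$ is a constant $c$ prime to $p$. Then $q$ divides
$b + 1$.
\end{lem}

\begin{proof}
Expand $\Delta^{b+1} = (\sigma - 1)^{b+1}$ in powers of $\sigma$, and let $R$
be the sum of the terms whose exponent is congruent to $b$ modulo $p$. Then
$R$ is a polynomial of degree $b$ with leading coefficient $-(b+1)$.

We claim that $Rf \equiv 0 \pmod q$. If $p \nmid m + b$, then $(Rf)(m)$
involves only values of $f$ at integers prime to $p$. If $p \mid m + b$, then
$((R - \Delta^{b+1})f)(m)$ involves only such values, and it equals $(Rf)(m)$
because $\Delta^{b+1} f = 0$. This proves the claim.

Now write $R = r_0 + r_1 \Delta + \dots + r_b \Delta^b$, with integer
coefficients and $r_b = -(b+1)$. Suppose some $r_l$ is not divisible by $q$,
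and take the least such $l$. Then
$\Delta^{b-l} R f \equiv r_l c \not\equiv 0 \pmod q$, contrary to the claim.
Hence $q \mid r_b$.
\end{proof}

We write line bundles additively and recall the following fact
\cite[Chapter I, \S\S 1--2]{Kle66}. If $D_1, \dots, D_s$ are line bundles on a
projective variety $Z$, then $\chi(Z, \sum_l m_l D_l)$ is a polynomial in
$m_1, \dots, m_s$ of total degree at most $\dim(Z)$. Moreover, if $\Delta_l$
is the difference operator in $m_l$ and $b_1 + \dots + b_s = \dim(Z)$, then
\begin{equation} \label{e.snapper}
\Delta_1^{b_1} \cdots \Delta_s^{b_s} \,
\chi(Z, m_1 D_1 + \dots + m_s D_s) = (D_1^{b_1} \cdots D_s^{b_s}),
\end{equation}
where the right side is the intersection number. The variety $Z$ may be
singular.

\begin{prop} \label{prop.image}
Let $W$ be a non-zero representation of $\bG$, and let $Z$ be an integral
projective $\bG$-variety with equivariant morphisms
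\[ \pi \colon Z \to \bbP(W) \times P \qquad \text{and} \qquad
\phi \colon Z \to P. \]
If $\pi$ is dominant and generically finite of degree prime to $p$, then
\[ \dim \phi(Z) \geqslant (d_1 - 1) + \dots + (d_t - 1). \]
\end{prop}

\begin{proof}
Pull back $\mathcal{O}(1)$ from $\bbP(W), \bbP(V_1), \dots, \bbP(V_t)$ along
$\pi$ to get line bundles $H_0, H_1, \dots, H_t$. Pull it back from
$\bbP(V_1), \dots, \bbP(V_t)$ along $\phi$ to get $L_1, \dots, L_t$. Put
$M_0 := H_0$ and $M_i := H_i - L_i$ for $i \geqslant 1$.

By the projection formula, $\deg(\pi)$ is the intersection number
\[ \big( M_0^{\dim \bbP(W)} (L_1 + M_1)^{\dim \bbP(V_1)} \cdots
(L_t + M_t)^{\dim \bbP(V_t)} \big). \]
Expanding, we find a monomial of degree $\dim(Z)$ whose intersection number
\[ c := (L_1^{b_1} \cdots L_t^{b_t} M_0^{e_0} \cdots M_t^{e_t}) \]
is prime to $p$. In particular $c \neq 0$. As the $L_i$ come from $\phi(Z)$,
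the projection formula forces $\dim \phi(Z) \geqslant b_1 + \dots + b_t$. It
therefore suffices to show that $d_i$ divides $b_i + 1$ for each $i$.

All of our line bundles are $\Gamma$-linearized. The center of $\Gamma$ acts
trivially on $Z$ and on each $M_l$, and it acts on $L_l$ through the
character $-x_l$. So the cohomology groups of
$\sum m_l L_l + \sum u_l M_l$ are representations of $\Gamma$ of type
$-\sum m_l y_l$. By Lemma~\ref{lem.weights} and \eqref{e.exchange},
\[ F(m, u) := \chi \Big( Z, \sum_{l=1}^t m_l L_l + \sum_{l=0}^t u_l M_l \Big)
\quad \text{is divisible by $d_i$ whenever $p \nmid m_i$.} \]

Fix $i$. Take differences of $F$, $b_l$ times in $m_l$ for each $l \neq i$ and
$e_l$ times in $u_l$ for each $l$. Then set all variables other than $m_i$
equal to zero, and call the result $f(m_i)$. It is an integer combination of
values of $F$ with the same $m_i$, so it is divisible by $d_i$ when
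$p \nmid m_i$. By \eqref{e.snapper}, $\Delta^{b_i} f = c$.
Lemma~\ref{lem.differences} now gives $d_i \mid b_i + 1$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.main1}}
\label{sect.main1}

A $\bG$-action on a variety is \emph{generically free} if the
scheme-theoretic stabilizers are trivial on a dense open subset. In that case
some dense invariant open subset $U$ is the total space of a $\bG$-torsor
$U \to B$ over a variety $B$; see \cite[Theorem 4.7]{BF03}.

Embed $\bG$ in some $\GL_h$ and let $W := \Mat_h \oplus \, k$, where $\bG$
acts on matrices by left multiplication and trivially on $k$. Then $\GL_h$ is
an open subset of $\bbP(W)$ on which $\bG$ acts freely. So the action on
$S := \bbP(W) \times P$ is generically free. Choose $U \to B$ as above, with
$U \subset S$, and let $E$ be its generic fiber. This is a $\bG$-torsor over
$K := k(B)$ with function field $k(S)$. It has an equivariant morphism
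$E \to S \to P$, so $E \in H^1(K, G)$ by Lemma~\ref{lem.torsors}(b).

By the definition of $\ed_p(G)$, there are a finite extension $K'/K$ of degree
prime to $p$, a subfield $K_0 \subset K'$ with
$\trdeg_k(K_0) \leqslant \ed_p(G)$, and $E_0 \in H^1(K_0, G)$ such that
$(E_0)_{K'} \simeq E_{K'}$. Lemma~\ref{lem.torsors}(b) supplies an
equivariant morphism $E_0 \to P$. We now have two equivariant morphisms
\[ E_{K'} \to E \to S \qquad \text{and} \qquad E_{K'} \to E_0 \to P. \]
Let $Z \subset S \times P$ be the closure of the image of $E_{K'}$, with its
reduced structure, and let $\pi \colon Z \to S$ and $\phi \colon Z \to P$ be
the projections.

Since $\bG$ is smooth and connected, its torsors are geometrically integral.
So $Z$ is an integral projective $\bG$-variety. Its function field lies
between those of $E$ and $E_{K'}$. Hence $\pi$ is dominant and generically
finite, of degree dividing $[K':K]$, and Proposition~\ref{prop.image} applies.
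On the other hand, $E_0$ dominates $\phi(Z)$, and the function field of $E_0$
has transcendence degree $\trdeg_k(K_0) + \dim(\bG)$ over $k$. Therefore
\[ \sum_{i=1}^t (d_i - 1) \leqslant \dim \phi(Z) \leqslant
\ed_p(G) + \dim(\bG). \]
This is Theorem~\ref{thm.main1}(a). \qed

\section{Proof of Theorem~\ref{thm.main2}}
\label{sect.main2}

In this section $\operatorname{char}(k) = 0$. The next lemma is the case of
Popov's theorem \cite{Pop87} that is quoted in \cite{CR15}. We prove it by the
usual method of comparing conjugacy classes with their fixed loci, as in
\cite[Section 10]{GG15}. A single estimate covers all cases.

\begin{lem} \label{lem.tensor}
Let $\nu_1 \leqslant \dots \leqslant \nu_s$ be a balanced list and let
$V := k^{\nu_1} \otimes \dots \otimes k^{\nu_s}$. Then the action of
$H := \PGL_{\nu_1} \times \dots \times \PGL_{\nu_s}$ on $\bbP(V)$ is
generically free.
\end{lem}

\begin{proof}
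We may take $k$ algebraically closed. Put $N := \nu_1 \cdots \nu_s$.

\smallskip
\emph{Step 1. We have}
\begin{equation} \label{e.balanced}
N \geqslant 2 \nu_s^2 \qquad \text{and} \qquad
N > \nu_1^2 + \dots + \nu_s^2.
\end{equation}
The first inequality is condition (i), and it forces $s \geqslant 3$. Put
$m := \nu_{s-1}$ and $Q := \nu_1 \cdots \nu_{s-2}$. Then $Q \geqslant s$. For
$s \geqslant 4$ this follows from $Q \geqslant 2^{s-2}$. For $s = 3$, if
$Q = 2$ then (i) would make the list $(2, m, m)$. Since
$m \leqslant \nu_s \leqslant Qm/2$,
\[ N - \nu_s^2 = \nu_s (Qm - \nu_s) \geqslant (Q-1) m^2 \geqslant
(s-1) m^2 \geqslant \nu_1^2 + \dots + \nu_{s-1}^2. \]
Equality throughout requires $\nu_1 = \dots = \nu_s = m$ and $m^{s-2} = s$.
The only such lists are $(3,3,3)$ and $(2,2,2,2)$, which are excluded.

\smallskip
\emph{Step 2. For $1 \neq g \in H(k)$, the points of $\bbP(V)$ fixed by some
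conjugate of $g$ lie in a proper closed subset.}

For a square matrix $A$, let $z(A)$ be the dimension of its centralizer. Let
$J_{\lambda, l}(A)$ be the number of its Jordan blocks with eigenvalue
$\lambda$ and size at least $l$. The intertwiners between two Jordan blocks
with the same eigenvalue form a space whose dimension is the smaller of the
two sizes, and for different eigenvalues this space is zero. Together with
the Cauchy--Schwarz inequality, this gives the classical estimate
\begin{equation} \label{e.cs}
\dim \{ X \mid AX = XA' \} =
\sum_{\lambda, l} J_{\lambda, l}(A) J_{\lambda, l}(A')
\leqslant \sqrt{z(A) z(A')}.
\end{equation}

Lift $g$ to a tuple of matrices $(g_1, \dots, g_s)$ and put
$q_l := 1 - z(g_l)/\nu_l^2$. The conjugacy class of $g$ has dimension at most
$\sum_l \nu_l^2 q_l$. Choose $i \neq j$ so that
$q_i \geqslant q_j \geqslant q_l$ for all other $l$. Then $q_i > 0$, because
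$g \neq 1$.

Let $e$ be the largest dimension of an eigenspace of
$g_1 \otimes \dots \otimes g_s$. The $\lambda$-eigenspace of
$g_i \otimes g_j$ is $\{ X \mid g_i X = X \cdot \lambda (g_j^T)^{-1} \}$. By
\eqref{e.cs}, its dimension is at most $\sqrt{z(g_i) z(g_j)}$. Putting the
tensor product of the remaining $g_l$ in triangular form, we filter $V$ with
$N/(\nu_i \nu_j)$ quotients, on each of which the action is by a scalar
multiple of $g_i \otimes g_j$. Hence
\[ e \leqslant N \sqrt{(1 - q_i)(1 - q_j)} \leqslant
N - \frac{N}{2}(q_i + q_j), \]
and the last inequality is strict if $q_j = 0$. On the other hand,
\eqref{e.balanced} gives
\[ \sum_l \nu_l^2 q_l \leqslant \nu_i^2 (q_i - q_j) + q_j \sum_l \nu_l^2
\leqslant \frac{N}{2}(q_i - q_j) + N q_j = \frac{N}{2}(q_i + q_j), \]
and here the second inequality is strict if $q_j > 0$. In either case
$e + \sum_l \nu_l^2 q_l < N$. The fixed locus of each conjugate of $g$ has
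dimension $e - 1$. So the union of these loci has dimension less than
$N - 1 = \dim \bbP(V)$.

\smallskip
\emph{Step 3.} Consider the generic point of $\bbP(V)$, over an algebraic
closure of its residue field. If its stabilizer is non-trivial, then it
contains an element other than $1$ that is unipotent or of finite order. By
the Jordan form, this element is conjugate to some $g \in H(k)$. The generic
point then lies in the proper closed subset given by Step 2, which is absurd.
The points with non-trivial stabilizer form a constructible set, and we have
shown that this set misses the generic point. So it is not dense. As
stabilizers are reduced in characteristic zero, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main2}]
By assumption (a), each $x_{ij}$ is $0$, $1$ or $n_j - 1$. Hence
$\dim(V_i) = d_i$ and $\dim(P) = \sum_i (d_i - 1)$. In view of
Theorem~\ref{thm.main1}(a), it remains to show that
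$\ed(G) \leqslant \dim(P) - \dim(\bG)$.

The representation $\Lambda^{n-1}(k^n)$ is the dual of $k^n$ twisted by the
determinant. So if $y_i$ is balanced, the action of
$\prod_{j : \, y_{ij} \neq 0} \PGL_{n_j}$ on $\bbP(V_i)$ is the one in
Lemma~\ref{lem.tensor}, up to the inverse transpose automorphism of some
factors. An element of $\bG$ fixing a general point of $P$ therefore has
trivial $j$th component whenever $y_{ij} \neq 0$ for a balanced $y_i$. By
assumption (b), this covers every $j$. Thus $\bG$ acts generically freely on
$P$. Choose a torsor $U \to B$ with $U$ dense and open in $P$, so that
$\dim(B) = \dim(P) - \dim(\bG)$.

Let $E \in H^1(K, G)$. By Lemma~\ref{lem.torsors}(b), ${}^E P$ is a product of
projective spaces over the infinite field $K$. So its open subset ${}^E U$
has a $K$-point. This is an equivariant morphism $E \to U$, and it identifies
$E$ with the pullback of $U \to B$ along a morphism $\Spec(K) \to B$. Let
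$K_0 \subset K$ be the residue field of the image point, and let $E_0$ be the
fiber of $U \to B$ over that point. Since $E_0$ maps equivariantly to $P$, we
have $E_0 \in H^1(K_0, G)$. So the $G$-torsor $E$ is defined over $K_0$, and
$\trdeg_k(K_0) \leqslant \dim(B)$, as required.
\end{proof}

\end{document}
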